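\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}\nc{\sssec}{\subsubsection}\nc{\on}{\operatorname}
\nc{\step}[1]{\smallskip\noindent\emph{Step #1.}}
\renewcommand{\H}{\mathbb H}\renewcommand{\O}{\mathcal O}\renewcommand{\P}{\mathcal P}
\nc{\C}{\mathcal C}\nc{\D}{\mathcal D}\nc{\E}{\mathcal E}\nc{\F}{\mathcal F}
\nc{\Q}{\mathcal Q}\nc{\R}{\mathcal R}\nc{\V}{\mathcal V}\nc{\W}{\mathcal W}
\nc{\X}{\mathcal X}\nc{\Y}{\mathcal Y}\nc{\Z}{\mathcal Z}
\nc{\Gm}{\mathbb G_m}\nc{\Ga}{\mathbb G_a}\nc{\A}{\mathbb A}\nc{\TT}{\mathbb T}
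\nc{\Dmod}{\mathfrak D}\nc{\dR}{{\mathrm{dR}}}\nc{\pt}{\mathrm{pt}}\nc{\id}{\mathrm{id}}
\nc{\QCoh}{\on{QCoh}}\nc{\IndCoh}{\on{IndCoh}}\nc{\Hom}{\on{Hom}}\nc{\Spec}{\on{Spec}}
\nc{\colim}{\on{colim}}\nc{\Vect}{\on{Vect}}\nc{\DGCat}{\mathsf{DGCat}}
\nc{\ShvCat}{\mathsf{ShvCat}}\nc{\ShvCatH}{\mathsf{ShvCat}^{\H}}
\nc{\mmod}{\text{-}\mathbf{mod}}\nc{\smod}{\text{-}\mathsf{mod}}
\nc{\bLoc}{\mathbf{Loc}^{\H}}\nc{\bG}{\mathbf{\Gamma}^{\H}}
\nc{\wt}{\widetilde}\nc{\one}{\mathbf 1}

\begin{document}

\title{Necessary and sufficient conditions for $\H$-affineness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Y$ be a bounded derived stack with perfect cotangent complex. It is called $\H$-affine if sheaves of categories on $\Y$ with local actions of Hochschild cochains are equivalent to modules over the monoidal DG category $\H(\Y)$. Beraldo proved this for quasi-compact perfect algebraic stacks with affine diagonal.

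We show that a quasi-separated algebraic stack is $\H$-affine if and only if its stabilizers are affine and its irreducible components are quasi-compact. More generally, we classify the $\H$-affine stacks among the Artin $n$-stacks whose higher homotopy groups are affine.

In this generality $\H$-affineness differs from $1$-affineness: it holds for $B^2\Gm$ and $B^4\Ga$. It fails for $\on{Bun}_G$ and for the stack of two-term perfect complexes, but on both of these the functor of global sections remains fully faithful.
\end{abstract}

\maketitle

\section{Introduction}

\ssec{Overview}

\sssec{}
This paper asks which stacks are affine from the point of view of categorified D-modules. Call a derived Artin stack \emph{admissible} if it is bounded and has perfect cotangent complex. Smooth and quasi-smooth stacks are examples. For $S$ admissible and affine, let $\H(S)$ be the monoidal DG category of modules over the Hochschild cochains of $S$. Beraldo \cite{Be} assembles these into the $\infty$-category
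$$\ShvCatH(\Y)=\lim_{S\to\Y}\H(S)\mmod,$$
whose objects we call \emph{$\H$-sheaves}. There is also a global monoidal DG category $\H(\Y)$, introduced in \cite{center}, and an adjunction
$$\bLoc_\Y:\H(\Y)\mmod\rightleftarrows\ShvCatH(\Y):\bG_\Y.$$
The stack $\Y$ is \emph{$\H$-affine} if these functors are equivalences. The definitions make sense for every admissible stack, see Section \ref{sec:H}.

\sssec{}
The main theorem of \cite{Be} (Theorem 1.7.4 there) says that an admissible algebraic stack is $\H$-affine if it is quasi-compact and perfect, with affine diagonal. It is deduced from Gaitsgory's $1$-affineness theorem \cite{Ga}. Our goal is to replace these hypotheses by necessary and sufficient conditions, for higher stacks as well.

\ssec{The main theorem}

\sssec{}
All our stacks are quasi-separated Artin $n$-stacks, see Section \ref{ssec:conv}. For $y\in\Y(k)$ and $i\geq1$, the homotopy sheaf $\pi_i(\Y,y)$ of the classical truncation is an algebraic group; $\pi_1$ is the stabilizer. The \emph{rank} of an affine algebraic group is the dimension of a maximal torus.

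An element $g\in\pi_i(\Y,y)(k)$ defines a point of the $i$-th inertia stack $\on{Maps}(S^i,\Y)$. We say that $g$ is \emph{evanescent} if this point lies in the closure of the constant maps.

\begin{thm}\label{thm:main}
Let $\Y$ be an admissible stack such that the groups $\pi_i(\Y,y)$ are affine for $i\geq2$. Then $\Y$ is $\H$-affine if and only if the following conditions hold:
\begin{enumerate}
\item[(a)] the irreducible components of $\Y$ are quasi-compact;
\item[(b)] for every $y$, the group $\pi_1(\Y,y)$ is affine and the group $\pi_2(\Y,y)$ is connected;
\item[(c)] for $i\geq2$, the rank of $\pi_i(\Y,y)$ is a locally constant function of $y$;
\item[(d)] for $i\geq1$, no $\pi_i(\Y,y)$ contains a nontrivial torus consisting of evanescent elements.
\end{enumerate}
\end{thm}

One half of $\H$-affineness requires less.

\begin{thm}\label{thm:ff}
Let $\Y$ be an admissible stack such that the groups $\pi_i(\Y,y)$ are affine for $i\geq2$. If \textup{(b)} and \textup{(c)} hold, and \textup{(d)} holds for $i\geq2$, then $\bG_\Y$ is fully faithful. Conversely, if $\bG_\Y$ is conservative, then \textup{(b)} holds.
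\end{thm}

For algebraic stacks, (c) is vacuous and (d) is automatic (Section \ref{sssec:arcs}). Hence:

\begin{cor}\label{cor:alg}
Let $\Y$ be an admissible algebraic stack. Then $\bG_\Y$ is fully faithful if and only if the stabilizers of $\Y$ are affine. The stack is $\H$-affine if and only if, in addition, its irreducible components are quasi-compact.
\end{cor}

\begin{rem}
The corollary settles the question for all quasi-separated admissible algebraic stacks. For higher stacks, we do not treat the case where some $\pi_i$ with $i\geq2$ is not affine.
\end{rem}

\ssec{Examples}

\begin{example}
Let $G$ be a commutative affine algebraic group. Then $B^nG$ is $\H$-affine, except when $n=2$ and $G$ is disconnected. By contrast, $B^4\Ga$ is not $1$-affine \cite[Section 2.5]{Ga}. Neither is $B^2\Gm$, since its universal twisted sheaf of categories has no nonzero sections.
\end{example}

\begin{example}
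For $G$ connected reductive and nonabelian, the stack $\on{Bun}_G$ of bundles on a smooth projective curve violates (a). Still, $\bG$ is fully faithful on it.
\end{example}

\begin{example}
Let $G\to\A^1$ be the group scheme that degenerates $\Gm$ to $\Ga$. Then $B^2G$ violates (c), although all its fibers over $\A^1$ are $\H$-affine.
\end{example}

\begin{example}
Let $\Y$ be the smooth stack of perfect complexes of amplitude $[0,1]$. The family $k[t]\xrightarrow{t}k[t]$ is generically zero, so the scalar automorphisms of $k\oplus k[-1]$ are evanescent. Thus no open substack containing this point is $\H$-affine. Again, $\bG_\Y$ is fully faithful.
\end{example}

\ssec{Earlier work and methods}

\sssec{}
The case of $BG$ is the Morita equivalence between strong $G$-actions and Harish-Chandra bimodules \cite{loop}. The later paper \cite{BLR} keeps the hypotheses of \cite{Be}. Stefanich \cite{St} has extended $1$-affineness to noetherian algebraic stacks in characteristic zero with affine stabilizers and separated diagonal. For such stacks, our positive result is what one would expect from combining \cite{St} with the argument of \cite{Be}.

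\sssec{}
That argument cannot give Theorem \ref{thm:main}, as our stacks need not be $1$-affine. Instead, we cover $\Y$ by smooth stacks, over which $\H$-sheaves are crystals of categories, and then remove the tori from the homotopy groups. The key step (Proposition \ref{prop:gen}) recovers a crystal from its global sections by means of one explicit relative D-module. For the converse, we show that a degenerating torus produces cohomology classes that are incompatible with dualizability.

Several tools are borrowed. Descendability is due to Mathew \cite{Ma}, and its use for proper covers to Bhatt and Scholze \cite{BS}. Safe stacks come from Drinfeld and Gaitsgory \cite{DG}, and the stratification by gerbes from To\"en \cite{To}. The observation that affineness forces dualizability appears, for $1$-affineness, in \cite{St}.

\ssec{Conventions}\label{ssec:conv}
The ground field $k$ is algebraically closed of characteristic zero. A \emph{stack} is a derived Artin $n$-stack for some $n$, locally almost of finite type, whose iterated diagonals are quasi-compact. It is \emph{algebraic} if its classical truncation is a $1$-stack. A \emph{chart} is a smooth map from an affine scheme, and an \emph{atlas} is a surjective chart.

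$\DGCat$ consists of presentable DG categories and continuous functors. For a sheaf of categories $\C$, we write $\C(\Z)$ for its sections over $\Z$. A \emph{crystal} on $\X$ is a sheaf of categories on $\X_\dR$; the unit crystal is $\Dmod_{/\X}$. The category $\Dmod(\X)=\QCoh(\X_\dR)$ has unit $\one$. We write $f^*$ for its natural pullback, $f_*$ for the right adjoint of $f^*$, and $f_+$ for the de Rham pushforward along a schematic map.

\ssec{Structure of the paper}
Section \ref{sec:cat} contains the formal lemmas, and Section \ref{sec:H} extends the constructions of \cite{Be} to our stacks. Section \ref{sec:geom} builds the smooth covers and expresses (c) and (d) in terms of them. Section \ref{sec:crys} studies crystals. We prove sufficiency in Section \ref{sec:suff} and necessity in Section \ref{sec:nec}.

\section{Some categorical algebra}\label{sec:cat}

\ssec{Comparing functors of sections}

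\begin{lem}\label{lem:adj}
Let $L:M\rightleftarrows N:R$ and $L':M'\rightleftarrows N':R'$ be adjunctions in $\DGCat$. Let $F:M\to M'$ and $G:N\to N'$ satisfy $GL\simeq L'F$, and assume that the induced map $FR\to R'G$ is invertible.
\begin{enumerate}
\item If $R,R'$ are conservative and $F$ is an equivalence, then so is $G$.
\item If $M,M'$ are the thick closures of the images of $R,R'$, and $G$ is an equivalence, then so is $F$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the Barr--Beck--Lurie theorem, as $F$ identifies the two monads. For (2), we have
$$\Hom(m,Rn)\simeq\Hom(GLm,Gn)\simeq\Hom(Fm,FRn).$$
By thickness, $F$ is fully faithful. Its image is then thick, and it contains the image of $R'$.
\end{proof}

\sssec{}
Let $\mathbf S$ be the $\infty$-category of $\H$-sheaves, or of crystals, on a stack. It has colimits and is tensored over $\DGCat$; both operations are computed on charts. A \emph{functional} is a lax $\DGCat$-linear functor $\Phi:\mathbf S\to\DGCat$. Functionals form an $(\infty,2)$-category. We often name a functional by its value on a variable object, writing for instance $\C(\Y)$.

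Let $\succ$ be the smallest transitive relation such that $\Phi\succ\Psi$ in each of the following cases:
\begin{itemize}
\item there is an adjunction $L:\Phi\rightleftarrows\Psi:R$ with $R$ objectwise conservative;
\item there is an adjunction $L:\Psi\rightleftarrows\Phi:R$ such that $\id_\Psi$ lies in the thick closure of the endomorphisms $R\circ\Theta$, for $\Theta:\Psi\to\Phi$.
\end{itemize}
We call $\Phi$ \emph{good} if $\Phi(\C)\otimes_AM\to\Phi(\C\otimes_AM)$ is an equivalence for every monoidal DG category $A$, every right $A$-module $\C$ in $\mathbf S$ and every left $A$-module $M$. The same definition applies to functors between two categories of sheaves. Pullbacks are good. Compositions, retracts and colimits of good functors are good.

\begin{prop}\label{prop:transfer}
Let $\Phi\succ\Psi$, and let $\C\otimes_AM\to\C'$ be a morphism. If $\Phi(\C)\otimes_AM\to\Phi(\C')$ is an equivalence, then so is $\Psi(\C)\otimes_AM\to\Psi(\C')$. In particular, $\Psi$ inverts every morphism inverted by $\Phi$, and $\Psi$ is good if $\Phi$ is.
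\end{prop}

\begin{proof}
A right adjoint is conservative exactly when the image of the left adjoint generates. So both conditions in the definition of $\succ$ survive $-\otimes_AM$, and Lemma \ref{lem:adj} applies.
\end{proof}

\begin{example}\label{ex:hom}
Suppose that $\alpha:\P\to\P'$ has a right adjoint $\beta$ in $\mathbf S$ which is conservative on charts. Then $\Hom(\P,\C)\succ\Hom(\P',\C)$. Indeed, precomposition with $\alpha$ is conservative, and it is right adjoint to precomposition with $\beta$.
\end{example}

\begin{example}\label{ex:sch}
Let $f:\X\to\Y$ be schematic, quasi-compact and separated. Quasi-compact separated schemes are $1$-affine \cite[Section 2.1]{Ga}, so
$$\C(\X)\simeq\lim_{S\to\Y}\QCoh(\X\times_\Y S)\otimes_{\QCoh(S)}\C(S).$$
A vector bundle $E$ on $\X$ thus gives an adjunction of functionals
$$E\otimes f^*:\C(\Y)\rightleftarrows\C(\X):f_*(E^\vee\otimes-).$$
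If $f$ is quasi-affine, take $E=\O$. If $f$ is projective and $\Y$ is quasi-compact, take $E=\bigoplus_{0\leq j\leq N}\O(-j)$ with $N\gg0$. In both cases $\C(\Y)\succ\C(\X)$.

In the other direction, call $f$ \emph{descendable} if $\O_\Y$ lies in the thick closure of $f_*\QCoh(\X)$. Then $\C(\X)\succ\C(\Y)$ by the projection formula. The same holds after base change to any chart.
\end{example}

\ssec{A consequence of dualizability}

\begin{lem}\label{lem:dual}
Let $\mathbf D=\lim\mathbf D_i$ be a limit of dualizable DG categories such that $\mathbf D\otimes M\simeq\lim(\mathbf D_i\otimes M)$ for all $M$. Then every $K\in\mathbf D$ is a filtered colimit of objects $K_\alpha$ with the following property: for any map $K\to\bigoplus_nN_n$, almost all the composites $K_\alpha\to K\to N_n$ vanish.
\end{lem}

\begin{proof}
Put $\mathbf D'=\colim\mathbf D_i^\vee$. The hypothesis says that $\on{Fun}(\mathbf D',\Vect)\otimes M\simeq\on{Fun}(\mathbf D',M)$. So $\mathbf D'$ is dualizable, with dual $\mathbf D$. By \cite[Proposition D.7.3.1]{SAG}, the identity of $\mathbf D$ factors as $r\circ s$ through a compactly generated category. Write $s(K)$ as a filtered colimit of compact objects and apply $r$.
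\end{proof}

\section{$\H$-sheaves on Artin stacks}\label{sec:H}

\ssec{Recollections}

\sssec{}
We use the following results of \cite{Be}.
\begin{enumerate}
\item[(H1)] For $S'\to S$ a map of admissible affine schemes, $\H(S)$ is rigid and the transfer bimodule is $\QCoh(S')\otimes_{\QCoh(S)}\H(S)$ (Sections 4.4 and 5.2). So an $\H$-sheaf has an underlying sheaf of categories, compatibly with pullback.
\item[(H2)] $\ShvCatH$ satisfies smooth descent on affine schemes, hence on stacks (Section 6.1).
\item[(H3)] For a map of admissible quasi-compact separated schemes, the pushforward of $\H$-sheaves is given by tensoring with a bimodule, and it commutes with smooth base change (Sections 6.3 and 6.5).
\item[(H4)] For $S$ smooth, $\QCoh(S)$ gives a Morita equivalence between $\H(S)$ and $\Dmod(S)$, compatibly with pullback (Section 1.8 and Lemma 4.2.7).
\end{enumerate}
The de Rham prestack of a scheme of finite type is $1$-affine \cite[Theorem 2.6.3]{Ga}. So (H4) identifies $\H$-sheaves on a smooth stack with crystals. By rigidity, a morphism of $\H$-sheaves has a right adjoint as soon as it has a continuous right adjoint on every chart.

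\ssec{Localization and global sections}

\sssec{}
Let $f:\X\to\Z$ be a map of admissible stacks, with graph $s:\X\to\X\times_{\Z_\dR}\Z$. As in \cite{Be}, define $\H_{\X\to\Z}\subseteq\IndCoh(\X\times_{\Z_\dR}\Z)$ by requiring $s^!$ to land in the image of the embedding $\Upsilon:\QCoh(\X)\to\IndCoh(\X)$. Put $\H(\Y)=\H_{\Y\to\Y}$.

The target of $s$ is a pointed formal moduli problem over $\X$ with Lie algebra $\Upsilon(f^*\TT_\Z[-1])$. By \cite[Chapter 7]{GR}, ind-coherent sheaves on it are modules over this Lie algebra. Hence
\begin{equation}\label{eq:U}
\H_{\X\to\Z}\simeq U(f^*\TT_\Z[-1])\smod(\QCoh(\X)).
\end{equation}
Pullback in $\X$ corresponds to base change, and pushforward in $\Z$ to induction. Convolution is defined on $\IndCoh$ because $\Z\to\Z_\dR$ is an inf-schematic nil-isomorphism. It sends pairs of free modules to free modules, so it preserves the subcategories \eqref{eq:U}.

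By (H1) and \eqref{eq:U}, the categories $\H_{S\to\Y}$ form an $\H$-sheaf $\H_{/\Y}$. It carries a right $\H(\Y)$-action, and its category of sections is $\H(\Y)$. We set
$$\bLoc_\Y=\H_{/\Y}\otimes_{\H(\Y)}-,\qquad\bG_\Y=\Hom(\H_{/\Y},-).$$
For the stacks considered in \cite{Be}, these are the functors of \cite[Section 6.2]{Be}.

\begin{prop}\label{prop:corep}
Evaluation on the unit section gives an equivalence $\Hom(\H_{/\Y},\C)\simeq\C(\Y)$.
\end{prop}

\begin{proof}
For an arrow $\X\to\Z$ of admissible stacks over $\Y$, put $E(\X\to\Z)=\Hom(\H_{/\Z}|_\X,\C|_\X)$. This is contravariant in the arrow. It satisfies descent along two classes of morphisms, both stable under base change.

The first class consists of the morphisms $(\X'\to\Z)\to(\X\to\Z)$ with $\X'\to\X$ smooth and surjective. Here descent is (H2).

The second consists of the morphisms $(\X\to\Z')\to(\X\to\Z)$ with $\Z'\to\Z$ smooth. Let $\Z'_\bullet$ be the \v Cech nerve. Then $\TT_{\Z'_\bullet}|_\X$ is the \v Cech nerve of a map in a stable category, so its realization is $\TT_\Z|_\X$. Realizations of Lie algebras are computed on underlying complexes, and they are preserved by $\mathfrak g\mapsto U(\mathfrak g)\smod$. Thus $\H_{/\Z}|_\X$ is the realization of $\H_{/\Z'_\bullet}|_\X$, which gives descent.

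Morphisms of universal descent are closed under composition \cite[Lemma 3.1.2]{LZ}. So $\X\mapsto E(\X\to\X)$ satisfies smooth descent, as does $\X\mapsto\C(\X)$. The two agree on affine schemes, hence on $n$-stacks by induction on $n$.
\end{proof}

\begin{cor}\label{cor:crit}
If the functional $\C(\Y)$ is good, then $\bLoc_\Y$ is fully faithful. The stack $\Y$ is $\H$-affine if and only if this functional is good and conservative.
\end{cor}

\begin{proof}
The unit of the adjunction is the map $\H_{/\Y}(\Y)\otimes_{\H(\Y)}M\to(\H_{/\Y}\otimes_{\H(\Y)}M)(\Y)$. This gives the first claim and the ``if'' part. Conversely, the inverse of a $\DGCat$-linear equivalence is good and conservative.
\end{proof}

\ssec{Smooth stacks}

\begin{lem}\label{lem:smooth}
For crystals $\C$ on a smooth stack $\X$, there is a natural equivalence $\C(\X)\simeq(\H_{/\X}\otimes\C)(\X_\dR)$.
\end{lem}

\begin{proof}
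Write $\Q=\H_{/\X}$ and $q:\X\to\X_\dR$. On a chart $S$, the crystal $q_*\QCoh_{/\X}$ has value $\QCoh(S\times_{\X_\dR}\X)$, and $\Q$ has value $\IndCoh(S\times_{\X_\dR}\X)$. The functor $\Upsilon$ between them is an equivalence. Indeed, smooth descent reduces this to prestacks $W\times_{W_\dR}V_\dR$, with $V\to W$ a map of smooth affine schemes, where both sides are $\QCoh(W)\otimes_{\Dmod(W)}\Dmod(V)$. Thus $\Q\simeq q_*\QCoh_{/\X}$.

By \eqref{eq:U} the values of $\Q$ are dualizable, so $\Q$ is dualizable \cite[Section 1.4]{Ga}. Internal Homs of sheaves of categories commute with pullback. So for any crystal $\E$, Proposition \ref{prop:corep} gives
$$\Hom(\E,\Q^\vee)\simeq\Hom(\Q,\underline{\Hom}(\E,\Dmod_{/\X}))\simeq\Hom(q^*\E,\QCoh_{/\X}).$$
Hence $\Q^\vee\simeq\Q$, and $\C(\X)\simeq\Hom(\Q,\C)\simeq(\Q\otimes\C)(\X_\dR)$.
\end{proof}

\sssec{}
Let $f:\X\to\Y$ be a map of admissible stacks with $\X$ smooth. The induction morphisms $\H_{/\X}\to f^*\H_{/\Y}\to\Dmod_{/\X}$ have conservative right adjoints. So Example \ref{ex:hom} gives, for crystals $\E$ on $\X$,
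\begin{equation}\label{eq:chain}
\E(\X)\succ(f_*\E)(\Y)\succ\E(\X_\dR).
\end{equation}
Here $f_*$ is the pushforward of $\H$-sheaves.

\begin{lem}\label{lem:inherit}
Assume moreover that $f$ is schematic, quasi-compact and separated. If $\C(\Y)$ is good, then so are $\E(\X_\dR)$ and $\E(\X)$. If $\C(\Y)$ is conservative, then so is $\E(\X)$.
\end{lem}

\begin{proof}
By (H3), $f_*$ is computed on charts and is good. The first claim follows from \eqref{eq:chain} and Lemma \ref{lem:smooth}. Next, apply the second relation of \eqref{eq:chain} to $\X\times_\Y S\to S$, for each chart $S$. As $(\X\times_\Y S)_\dR$ is $1$-affine, $f_*$ is conservative. The second claim now follows from the first relation of \eqref{eq:chain}.
\end{proof}

\section{Gerbes and framings}\label{sec:geom}

\ssec{Gerbes}

\sssec{}
A \emph{gerbe} is a smooth quasi-compact stack $\V$ whose Postnikov tower $\V=\V_n\to\dots\to\V_0$ has the following form: $\V_0$ is a scheme, and $\V_j\to\V_{j-1}$ is, locally on the target, the $j$-fold classifying stack of a smooth group scheme $G_j$. By \cite[Section 2.3]{To} and generic smoothness, every reduced quasi-compact stack has a dense open substack which is a gerbe. In particular, every point has a locally closed \emph{residual gerbe}.

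Spreading out from generic points, we always shrink so that $G_j/G_j^\circ$ is finite \'etale, and $G_j$ either has no affine fibers or is affine of constant rank. In the affine case we also arrange that $G_j$ is locally constant if it is commutative, and that $G_j^\circ$ is locally an affine space if the rank is zero. It follows that affineness, rank and connectedness of homotopy groups at geometric points are controlled by the $k$-points.

\sssec{}
Extending the terminology of \cite{DG}, we call a stack \emph{safe} if it is quasi-compact and all its homotopy groups are affine of rank zero.

A connected gerbe is \emph{split} if each $G_j$ is locally $T_j\times\Ga^{r_j}\times F_j$, with $T_j$ a torus and $F_j$ finite abelian, and the local systems $X^*(T_j)$ are trivial.

\begin{lem}\label{lem:Gm}
\begin{enumerate}
\item A split gerbe admits a map to $\prod_{j\geq1}B^jT_j$ that induces an isogeny on each $T_j$.
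\item Let $\X$ be smooth and quasi-compact, and let $\X^\circ$ be the complement of a finite union of smooth divisors. For $j\geq2$, every class in $H^j(\X^\circ,\Gm)$ has a nonzero multiple that extends to $\X$.
\end{enumerate}
\end{lem}

\begin{proof}
On smooth quasi-compact stacks, consider the \'etale cohomology complexes $\mathsf G=R\Gamma(-,\Gm)\otimes\mathbb Q$ and $\mathsf C=R\Gamma(-,\mathbb Q)$. Both satisfy smooth descent. For a smooth scheme $W$, we have $\mathsf C(W)=\mathbb Q^{\pi_0(W)}$, and $\mathsf G(W)$ lies in degrees $0$ and $1$ \cite[Proposition 1.4]{Gr}.

Let $G\to W$ be a smooth group scheme with constant finite component group. The bar construction gives $\mathsf C(B^jG)\simeq\mathsf C(W\times B^j\pi_0G)\simeq\mathsf C(W)$ for $j\geq1$. So $\mathsf C=\mathbb Q$ on a connected gerbe. Since $\mathsf C$ is unchanged on passing to a dense open substack, the same holds on any connected smooth quasi-compact stack. For a smooth divisor $\D\subset\X$, the cone of $\mathsf G(\X)\to\mathsf G(\X\setminus\D)$ is $\mathsf C(\D)$, by the divisor sequence on charts. It lies in degree $0$, and (2) follows by removing the divisors one at a time.

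For $G=T\times\Ga^r$, the cone of $\mathsf G(W)\to\mathsf G(W\times G)$ is $X^*(T)\otimes\mathsf C(W)$, which is additive in $G$. By the bar construction, the cone for $B^jG$ is $X^*(T)\otimes\mathsf C(W)[-j]$. A factor $B^jF$ with $F$ finite does not affect it. So for a split gerbe we obtain triangles
$$\mathsf G(\V_{j-1})\to\mathsf G(\V_j)\to X^*(T_j)_{\mathbb Q}[-j].$$
Inductively, $H^{j+1}\mathsf G(\V_{j-1})=0$. Hence $H^j(\V_j,\Gm)\to X^*(T_j)$ has finite cokernel. This map records the effect of a morphism $\V_j\to B^j\Gm$ on $T_j$, so (1) follows.
\end{proof}

\ssec{Framings}

In this subsection, $\Y$ is quasi-compact and bounded, and all its homotopy groups are affine.

\sssec{}\label{sssec:framing}
Let $\Z\subseteq\Y$ be an integral closed substack. A small enough dense open gerbe $\V\subseteq\Z$ has a connected finite \'etale cover $\V'$ with two properties. First, $\V'_1$ is the classifying stack of a subgroup $G\subseteq\on{GL}_N\times\V'_0$ whose quotient is a scheme. Second, the local systems $X^*(T_j)$ are trivial for $j\geq2$. To get $\V'$, pass to a finite cover of $\V_0$ and then replace $G$ by $G^\circ$. Let $E$ be the tautological rank $N$ bundle on $\V'$.

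Normalize $\Z$ in $\V'$, extend $E$ to a coherent sheaf, and take the closure of $\V'$ in the Grassmannian of that sheaf. Then resolve the singularities and principalize the boundary. These last operations can be performed compatibly with smooth maps \cite[Theorems 3.35 and 3.36]{Ko}, so they apply to stacks. We obtain a composition of projective maps $g:\Z'\to\Z$ with $\Z'$ smooth and $g^{-1}(\V)=\V'$. The bundle $E$ extends to $\Z'$, and $\Z'\setminus\V'$ is a union of smooth divisors $\D_1,\dots,\D_m$ with normal crossings.

Let $\X\to\Z'$ be the fiber product of the frame bundles of $E$ and of the $\O(\D_a)$. The stack $\X$ is smooth and connected, and the preimage of $\D_a$ is cut out by a function $t_a$. The preimage $\X^\circ$ of $\V'$ is a split gerbe with trivial $\pi_1$. By Lemma \ref{lem:Gm}, there is a map
$$\chi:\X\to\prod_{i\geq2}B^iT_i$$
that induces isogenies on maximal tori over $\X^\circ$.

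We call any pair $(f:\X\to\Y,\chi)$ obtained in this way a \emph{framing} of $\Z$. The map $f$ is a composition of affine and projective maps, with image $\Z$. It is injective on $\pi_1$ and bijective on $\pi_i$ for $i\geq2$.

\sssec{}
Let $p:\wt\X\to\X$ be the fiber of $\chi$. Put $T_1=1$, and write $\chi_i:\pi_i(\X,x)\to T_i$ for the induced maps. There are exact sequences
\begin{equation}\label{eq:les}
1\to\on{coker}\chi_{i+1}\to\pi_i(\wt\X)\to\ker\chi_i\to1.
\end{equation}
The framing is \emph{$i$-tame} if, at every point, $\chi_i$ is surjective with kernel of rank zero. Thus $\wt\X$ is safe exactly when the framing is $i$-tame for all $i\geq1$. It is always safe over $\X^\circ$.

\sssec{}
Every $k$-point $x$ outside $\X^\circ$ lies on a \emph{slice}. By this we mean a locally closed $\X'\subseteq\X$ with a smooth map $t:\X'\to\A^1$, such that $t(x)=0$ and $t^{-1}(\Gm)\subseteq\X^\circ$. Indeed, the $t_a$ that vanish at $x$ define a map to $\A^r$ which is smooth near $x$. Discard the zeros of the other $t_a$ and take the preimage of the diagonal line.

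\begin{lem}\label{lem:cover}
There are finitely many framings whose disjoint union is descendable over $\Y$.
\end{lem}

\begin{proof}
Let $\mathbf T$ be the thick closure of the images of $f_*$, for all framings. It suffices to show that $\mathbf T$ contains every bounded coherent complex, since $\O_\Y$ is one. By d\'evissage and noetherian induction, we may consider a coherent sheaf $F$ on an integral $\Z$, and assume the claim for smaller supports.

Use the notation of Section \ref{sssec:framing}. As $\X\to\Z'$ is a torsor under a reductive group, $\mathbf T$ contains the image of $g_*$. Let $F'=H^0(g^*F)$. The map $F\to H^0(g_*F')$ splits over $\V$, by the trace. Extend a complement to a coherent subsheaf $F''$. The cone of $F\oplus F''\to g_*F'$ has smaller support, so $F\in\mathbf T$.
\end{proof}

\ssec{Evanescent elements}

\sssec{}\label{sssec:arcs}
The constant maps form a constructible subset of $\on{Maps}(S^i,\Y)$. Choosing a curve in a chart, we see that $g\in\pi_i(\Y,y)(k)$ is evanescent if and only if it is the value at $t=0$ of some $\wt g\in\pi_i(\Y(k[[t]]),\gamma)$ that becomes trivial over a field extension of $k((t))$.

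If $\Y$ is algebraic, then $\on{Aut}(\gamma)$ is a quasi-separated algebraic space of finite type over $k[[t]]$. The closure of its generic unit has finite special fiber, and that fiber contains all powers of $g$. So evanescent elements have finite order, and (d) holds.

\begin{prop}\label{prop:tame}
Let $\Y$ be quasi-compact with affine homotopy groups, and fix $i\geq1$. All framings are $i$-tame if and only if \textup{(d)} holds for $i$ and, when $i\geq2$, \textup{(c)} holds for $i$.
\end{prop}

\begin{proof}
\step{1} Suppose all framings are $i$-tame. For $i\geq2$, the rank of $\pi_i$ is constant on each irreducible component, which gives (c).

Suppose that $\lambda:\Gm\hookrightarrow\pi_i(\Y,y)$ is evanescent. Take $\gamma$ and $\wt g$ as above for $g=\lambda(2)$, and frame a component containing $\gamma$. By properness, $\gamma$ lifts to $\X$ after a ramified extension of $k[[t]]$. The element $\wt g$ lifts too. For $i\geq2$ this is automatic. For $i=1$, note that $\wt g$ acts on the lifts of $\gamma$, which are sections of a separated scheme; the action is trivial because it is generically trivial. Now $\chi_i(\wt g)\in T_i(k[[t]])$ is generically trivial, hence trivial. So $\ker\chi_i$ contains $\lambda(2)$, and therefore $\lambda(\Gm)$. This contradicts tameness.

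\step{2} Conversely, assume the conditions and fix a framing. By (c), it is enough to show that $\ker\chi_i$ has rank zero everywhere. Suppose that $\lambda:\Gm\hookrightarrow\ker\chi_i$ at a point $x$. Then $x\notin\X^\circ$; choose a slice $\X'$ through $x$.

Let $\Z_x$ be the residual gerbe at $x$, and $G=\pi_1(\X,x)$. Put $\W=\Z_x\times_{BG}\pt$ if $i\geq2$, and $\W=\Z_x\times_{BG}B\Gm$ (via $\lambda$) if $i=1$. This gerbe is split, so Lemma \ref{lem:Gm} gives $\psi:\W\to\prod B^jT'_j$. On $k$-points, the fiber of $\psi$ is connected, and its homotopy groups are uniquely $\ell$-divisible for almost all primes $\ell$. For such $\ell$, put $M=K(\mu_\ell,i)$. By obstruction theory, the map $M\to K(T'_i(k),i)$ induced by $\psi\circ\lambda$ lifts to $\W(k)$. The lift induces $\lambda|_{\mu_\ell}$ on $\pi_i$.

\step{3} Let $\Sigma_m$ be the space of sections of $\X'\to\A^1$ over $k[t]/t^m$. We have just produced a map $M\to\Sigma_1$. The obstruction to lifting from $\Sigma_m$ to $\Sigma_{m+1}$ lies in $H^1(M,\TT_{\X'/\A^1})$. This group vanishes, because the tangent complex lies in degrees $\leq0$ and $M$ has cohomological dimension zero over $k$. Also $\X(k[[t]])\simeq\lim\X(k[t]/t^m)$, as one sees by induction on $n$, lifting to an atlas. So we obtain a map $M\to\X(k[[t]])$.

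Thus each $g\in\lambda(\mu_\ell)$ extends to an $\ell$-torsion element $\wt g$ along an arc whose generic point is in $\X^\circ$. The element $\chi_i(\wt g)$ is torsion and trivial at $t=0$, hence trivial. Over $\X^\circ$ the groups $\ker\chi_i$ have bounded torsion, so $\wt g$ is generically trivial for large $\ell$. Hence $\lambda(\mu_\ell)$ is evanescent for almost all $\ell$. Evanescent elements form a closed subset, so $\lambda(\Gm)$ is evanescent. This contradicts (d).
\end{proof}

\section{Crystals of categories}\label{sec:crys}

All stacks in this section are smooth.

\ssec{Classifying stacks}

\sssec{}\label{sssec:principle}
Let $\mathcal G\to W$ be a group prestack. Suppose that pullback along it is fully faithful on sections of any sheaf of categories, after any base change. Then pullback along $B\mathcal G\to W$ is an equivalence. Indeed, it is the totalization of a cosimplicial full embedding which is an equivalence in degree zero.

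For a safe gerbe $\V$, let $\V^{\mathrm{fin}}$ be the finite gerbe over $\V_0$ obtained by rigidifying $\V_1$ along $G_1^\circ$.

\begin{lem}\label{lem:contr}
For any crystal $\C$ on $\V^{\mathrm{fin}}$, pullback $\C(\V^{\mathrm{fin}}_\dR)\to\C(\V_\dR)$ is an equivalence.
\end{lem}

\begin{proof}
The map is a tower whose steps are locally $B^jG$, with $G$ connected unipotent and $j\geq1$, or with $G$ finite and $j\geq2$. Pullback is fully faithful along $\A^r_\dR\to\pt$, and along $BF\to\pt$ for $F$ finite. Now apply Section \ref{sssec:principle} repeatedly.
\end{proof}

\begin{lem}\label{lem:tori}
\begin{enumerate}
\item Let $p:\wt\X\to\X$ be a torsor under a finite product of groups $B^j\Gm$ with $j\geq1$. For crystals $\C$ on $\X$, the functor $p^*:\C(\X_\dR)\to\C(\wt\X_\dR)$ has a left adjoint $p_!$, natural in $\C$. In particular, $\C(\wt\X_\dR)\succ\C(\X_\dR)$.
\item Let $\W$ be a split gerbe with $\W_0=\pt$. If $H^*_\dR(\W)$ is bounded, then $\pi_j(\W)$ has rank zero for all odd $j$.
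\end{enumerate}
\end{lem}

\begin{proof}
Put $\Lambda_j=\on{Sym}(k[j])$. We claim that the sections over $(B^j\Gm)_\dR$ of the constant crystal with fiber $M$ form the category $\Lambda_j\smod(M)$, and that pullback from the point is the trivial module functor. For $j=1$, comonadic descent along $\pt\to B\Gm$ gives comodules over $H^*_\dR(\Gm)$, that is, modules over its dual $\Lambda_1$. The trivial module functor has the left adjoint $k\otimes_{\Lambda_j}-$. So monadic descent \cite[Appendix C]{Ga} passes from $j$ to $j+1$, with monad $k\otimes_{\Lambda_j}k\simeq\Lambda_{j+1}$.

Since $p$ is locally trivial, it follows that $p_*p^*\C\simeq p_*\Dmod_{/\wt\X}\otimes\C$, and that $\Dmod_{/\X}\to p_*\Dmod_{/\wt\X}$ has a left adjoint. As $p^*$ is conservative, this proves (1).

For (2), the map $\W\to\prod B^jT_j$ of Lemma \ref{lem:Gm} has as its fiber a safe gerbe over $\pt$. Pullback along it is fully faithful by Lemma \ref{lem:contr}. So $H^*_\dR(\W)\simeq\on{Sym}\big(\bigoplus_jX^*(T_j)_k[-j-1]\big)$.
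\end{proof}

\ssec{Safe stacks}

Call a map \emph{safe} if its base change to every chart is a safe stack.

\begin{prop}\label{prop:safe}
\begin{enumerate}
\item Let $f:\F\to\X$ be smooth and safe. Then $f_*\Dmod_{/\F}\otimes\C\simeq f_*f^*\C$ for all crystals $\C$, and the morphism $\Dmod_{/\X}\to f_*\Dmod_{/\F}$ has a right adjoint.
\item Let $v:V\to\F$ be an atlas of a safe stack. Then $v^*:\C(\F_\dR)\rightleftarrows\C(V_\dR):v_*$ is an adjunction of functionals that satisfies the projection formula, and $\one$ lies in the thick closure of $v_*\Dmod(V)$. Hence $\C(V_\dR)\succ\C(\F_\dR)$, and $\C(\F_\dR)$ is good.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on the level of geometricity. For $f$ affine, (1) follows from the $1$-affineness of de Rham prestacks, and the right adjoint is a shift of $f_+$.

Assume (1) for $v$; we prove (2). Tensoring with $\C$ gives the adjunction and the projection formula. Moreover, $v_*\one$ commutes with base change. Stratify $\F$ by gerbes $\iota:\V\to\F$, small enough that some finite \'etale surjection $V'\to\V_0$ lifts to $V\times_\F\V$. Let $w:V'\to\V$ be the resulting map. It factors through $\V'=\V\times_{\V^{\mathrm{fin}}}V'$, and $\Dmod(\V')\simeq\Dmod(V')$ by Lemma \ref{lem:contr}. As $\V'\to\V$ is a finite \'etale surjection, the unit $\one\to w_*\one$ splits. This unit factors through $\iota^*v_*\one$. So $\iota_+\one$ is a retract of
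$$\iota_+\iota^*v_*\one\simeq v_*\one\otimes\iota_+\one\simeq v_*v^*\iota_+\one.$$
Finally, $\one$ is an iterated extension of the objects $\iota_+\one$.

Now we deduce (1) from (2). The claim is local, so let $\X=S$ be affine and let $v$ be an atlas of $\F$. The first assertion is goodness of $\C(\F_\dR)$, applied with $A=\Dmod(S)$. For the second, consider the $N\in\Dmod(\F)$ such that $f_*(N\otimes-)$ is continuous and strictly $\Dmod(S)$-linear. They form a thick subcategory. It contains each $v_*N'$, because $f_*(v_*N'\otimes-)\simeq(fv)_*(N'\otimes v^*-)$. So it contains $\one$.
\end{proof}

\sssec{}
For a smooth map $\R\to S$ with $S$ affine, consider the category of relative D-modules
$$\Dmod(\R/S)=\QCoh(\R_\dR\times_{S_\dR}S)\simeq\lim_{V\to\R}\D_{V/S}\smod.$$
Here $V$ runs over charts, and $\D_{V/S}$ is the ring of relative differential operators. This is the category of sections over $\R_\dR$ of the pullback of the crystal $\QCoh(S)$ on $S$. It has a left complete t-structure for which restriction to charts is t-exact.

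\begin{cor}\label{cor:cpt}
Let $\R$ be safe. If $K\in\Dmod(\R/S)^\heartsuit$ is finitely generated on an atlas $v:V\to\R$, then $K$ is compact.
\end{cor}

\begin{proof}
The ring $\D_{V/S}$ is noetherian of finite global dimension, so $v^*K$ is compact. By Proposition \ref{prop:safe}(2), $\Hom(K,-)$ lies in the thick closure of the continuous functors $\Hom(v^*K,N\otimes v^*-)$, for $N\in\Dmod(V)$.
\end{proof}

\section{$\H$-affineness}\label{sec:suff}

\ssec{Recovering a crystal from its sections}

\begin{prop}\label{prop:gen}
Consider a framing that is $i$-tame for all $i\geq2$, and assume that the groups $\pi_2(\X,x)$ are connected. Let $u:U\to\wt\X$ be an atlas. Then $\C(\X)\succ\C(U_\dR)$, as functionals of crystals on $\X$.
\end{prop}

\begin{proof}
For a geometric point $x:\Spec\kappa\to\X$, write $\C_x$ for the fiber of $\C$. The residue fields generate $\QCoh(S)$ for any chart $S$. So a section vanishes if all its geometric fibers do.

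\step{1} The group $\pi_2(\X,x)(\kappa)$ acts on the identity functor of $\C_x$. We claim that each element acts on each object $e$ by an automorphism homotopic to the identity.

Let $W$ be a connected smooth affine $\kappa$-scheme mapping to $\Omega_x^2\X$. As $\C$ is a crystal, we get an automorphism of $\one\otimes e\in\Dmod(W/\kappa)\otimes_\kappa\C_x$. This amounts to a map $e\to H^*_\dR(W)\otimes e$, so its values at the $\kappa$-points of $W$ are all homotopic. Thus the action is locally constant on $\pi_2$, and $\pi_2$ is connected.

We use this as follows. Let $\W\to\X$ be a map, and let $\Phi$ be the fiber of $\W(\kappa)\to\X(\kappa)$ over $x$. A section of $\C$ over $\W$ restricts to a local system $\Phi\to\C_x$. Its monodromy along the image of $\pi_2(\X(\kappa))\to\pi_1(\Phi)$ is the action above, so it is trivial.

\step{2} We show that $p^*:\C(\X)\to\C(\wt\X)$ is an equivalence. The sections over $BT$ of a constant sheaf of categories with fiber $M$ form $\prod_{X^*(T)}M$, and pullback from the point is the inclusion of weight zero. By Section \ref{sssec:principle}, pullback to $B^jT$ is an equivalence for $j\geq2$. So $\C(\wt\X)$ is a product indexed by $\mu\in X^*(T_2)$, and the factor $\mu=0$ is $\C(\X)$.

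On a section of weight $\mu$, a loop $g\in T_2(\kappa)$ in the fiber of $p$ acts by the scalar $\mu(g)$. As $\chi_2$ is surjective, it also acts trivially, by Step 1. So the factors with $\mu\neq0$ vanish.

\step{3} By \eqref{eq:les}, the map $u$ is safe. Put $\P=u_*\Dmod_{/U}$. For a chart $S\to\wt\X$, let $\R=S\times_{\wt\X}U$, so that $\P(S)=\Dmod(\R/S)$. For a chart $V\to\R$, define
$$\mathfrak v_V=\ker\big(\TT_{V/S}\twoheadrightarrow H^0(\TT_{\R/S})|_V\big),\qquad K_V=\D_{V/S}/\D_{V/S}\cdot\mathfrak v_V.$$
If $V'\to V$ is smooth, then $\mathfrak v_{V'}$ is the preimage of the pullback of $\mathfrak v_V$. Locally $V'$ is \'etale over $V\times\A^r$, and in these coordinates one sees that $1\mapsto1\otimes1$ identifies $K_{V'}$ with the pullback of $K_V$. The formation of $K_V$ also commutes with underived base change in $S$. These modules lie in the heart, and the identifications preserve their generators. So they glue to a section $K\in\P(\wt\X)$.

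By Proposition \ref{prop:corep}, $K$ defines a morphism $\H_{/\wt\X}\to\P$. On a chart $S$, it sends the free module of rank one, which is a compact generator, to $K|_S$. The latter is compact by Corollary \ref{cor:cpt}. So our morphism has a right adjoint. Tensor with $\C$ and take sections over $\wt\X_\dR$. By Lemma \ref{lem:smooth} and Proposition \ref{prop:safe}(1), we obtain an adjunction of functionals
$$\C(\wt\X)\rightleftarrows\C(U_\dR):\rho.$$
It remains to show that $\rho$ is conservative.

\step{4} Suppose that $\rho(c)=0$. Let $x:\Spec\kappa\to\wt\X$ be a geometric point, and let $\R_x$ be the fiber of $u$. We work over $\kappa$. The restriction $c_x\in\Dmod(\R_x)\otimes\C_x$ is killed by $\Hom(K_x,-)\otimes\id$, where $K_x$ is the derived fiber of $K$. We must show that $c_x=0$.

The stack $\R_x$ is a safe gerbe. Its base $Q$ is a $\pi_1(\wt\X,x)$-torsor over a locally closed subscheme of $U_\kappa$, so $Q$ is quasi-affine. By Lemma \ref{lem:contr}, $\Dmod(\R_x)=\Dmod(Q)\times\Dmod'$, where $\Dmod'$ consists of the objects without invariants under the finite inertia groups. Inertia acts trivially on the geometric fibers of $c_x$, by Step 1. So $c_x\in\Dmod(Q)\otimes\C_x$.

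Let $K'$ be the component of $K_x$ in $\Dmod(Q)$. It lies in degrees $\leq0$. Since $H^0(\TT_{\R_x})$ is the pullback of $\TT_Q$, the definition of $K$ gives $H^0(K')=\D_Q$. Let $\varphi$ be a function on $Q$ whose nonvanishing locus $Q_\varphi$ is affine. We have $R\Gamma(Q,K')[1/\varphi]\simeq R\Gamma(Q_\varphi,K')$, so some power $\varphi^N\in H^0(Q,\D_Q)$ lifts to $H^0(Q,K')$. In other words, right multiplication by $\varphi^N$ on $\D_Q$ factors through $K'$. Hence $\varphi^N$ acts by zero on $(R\Gamma(Q,-)\otimes\id)(c_x)$, and $c_x$ vanishes on $Q_\varphi$. These open sets cover $Q$.
\end{proof}

\ssec{The conditions are sufficient}

\begin{proof}[Proof of the first assertion of Theorem \ref{thm:ff}]
Let $\epsilon:\H_{/\Y}\otimes_{\H(\Y)}\C(\Y)\to\C$ be the counit, and let $\Y^\circ\subseteq\Y$ be a quasi-compact open substack. Any framing $f:\X\to\Y^\circ$ is $i$-tame for $i\geq2$, by Proposition \ref{prop:tame}. Example \ref{ex:sch} and Proposition \ref{prop:gen} give
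$$\C(\Y)\succ\C(\Y^\circ)\succ\C(\X)\succ\Psi(\C):=(f^*\C)(U_\dR).$$
The map $\H_{/\Y}(\Y)\otimes_{\H(\Y)}\C(\Y)\to\C(\Y)$ is an equivalence. By Proposition \ref{prop:transfer}, so is $\Psi(\H_{/\Y})\otimes_{\H(\Y)}\C(\Y)\to\Psi(\C)$. As $\Psi$ is good, $\Psi(\epsilon)$ is an equivalence. Since $U\to\X$ is an atlas, $f^*\epsilon$ is an equivalence too.

Now take the framings of Lemma \ref{lem:cover}. By the last part of Example \ref{ex:sch}, $\epsilon$ is an equivalence on every chart of $\Y^\circ$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:main}]
By Corollary \ref{cor:crit}, it remains to show that $\C(\Y)$ is good.

Let $\Y$ be quasi-compact. For every framing, $\wt\X$ is safe, by Proposition \ref{prop:tame}. Proposition \ref{prop:safe}(2) and Lemma \ref{lem:tori}(1) show that $\C(\X_\dR)$ is good. So $\C(\X)$ is good, by Lemma \ref{lem:smooth}. We conclude by Lemma \ref{lem:cover} and Example \ref{ex:sch}.

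In general, let $Z$ run over the finite unions of irreducible components. Let $\C(\Y)_Z$ be the category of sections supported on $Z$. By (a), $Z$ lies in a quasi-compact open $\Y^\circ$. The functor $\Gamma_Z$ of local cohomology exhibits $\C(\Y)_Z\simeq\C(\Y^\circ)_Z$ as a retract of $\C(\Y^\circ)$, so this functional is good. Every chart lands in some $Z$. Computing the colimit as the limit along the right adjoints $\Gamma_Z$, we get
$$\colim_Z\C(\Y)_Z\simeq\lim_Z\lim_S\C(S)_Z\simeq\lim_S\C(S)=\C(\Y).$$
Hence $\C(\Y)$ is good.
\end{proof}

\section{Obstructions to $\H$-affineness}\label{sec:nec}

\ssec{Condition (a)}

\begin{prop}
If $\C(\Y)$ is good, then every integral closed substack $\Z\subseteq\Y$ is quasi-compact.
\end{prop}

\begin{proof}
The functional $\C(\Z)$ is good, by Example \ref{ex:sch}. Apply it to the $\H$-sheaves $\QCoh_{/\Y}\otimes M$, which are pulled back from the point. We find that Lemma \ref{lem:dual} applies to $\O\in\QCoh(\Z)$. Choose $\alpha$ such that the image $\mathcal J$ of $H^0(K_\alpha)\to\O$ is nonzero.

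Suppose that $\Z$ is not quasi-compact. Choose quasi-compact opens $\Z_1\subset\Z_2\subset\cdots$ and points $z_n\in\Z_{n+1}\setminus\Z_n$. A quasi-compact open contains only finitely many $z_n$. Otherwise, take a minimal closed subset $W$ of it that contains infinitely many; if $z_m\in W$, then $W\setminus\Z_{m+1}$ contradicts minimality. So the closures of the $z_n$ form a locally finite family. Let $\mathcal I_n$ be their ideals.

As $\Z$ is integral, Krull's intersection theorem gives $m_n$ with $\mathcal J\not\subseteq\mathcal I_n^{m_n}$. By local finiteness, the projections define a map $\O\to\bigoplus_n\O/\mathcal I_n^{m_n}$. None of its components vanishes on $K_\alpha$, a contradiction.
\end{proof}

\ssec{Condition (b)}

\begin{proof}[Proof of the second assertion of Theorem \ref{thm:ff}]
Let $\X$ be a gerbe over $\pt$. A map $\X_\dR\to B^2\Gm$ defines a twisted form of the unit crystal. Its sections over $\X$ are the complexes of weight one on the corresponding $\Gm$-gerbe $\X^\sharp\to\X$. If $\pi_1(\X^\sharp)$ has no nonzero representation of weight one, all cohomology sheaves of such a complex vanish. Then $\bG_\X$ kills a nonzero crystal. By Lemma \ref{lem:inherit}, it suffices to produce such an $\X$, affine over the residual gerbe $\Z_y$, whenever (b) fails at $y$. Put $G=\pi_1(\Y,y)$.

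Suppose that $G$ is not affine. By Chevalley's theorem, $G^\circ/H=A$ is a nonzero abelian variety for some affine normal subgroup $H$. The group $\on{Pic}^0(A)(k)$ has infinite rank \cite[Theorem 10.1]{FJ}. So it contains a line bundle $L$, no nonzero power of which is induced from a character of $H$. Choose a flat connection on $L$. The pair is multiplicative, so it defines a map $(BA)_\dR\to B^2\Gm$. Pull this back to $\X=\Z_y\times_{BG}BG^\circ$. Then $\pi_1(\X^\sharp)$ is the central extension of $G^\circ$ defined by $L$. A nonzero representation of weight one has a subrepresentation of some finite dimension $r>0$. Its determinant exhibits $L^r$ as induced from a character of $H$, which is impossible.

Suppose instead that $G$ is affine and $\pi_2(\Y,y)$ is disconnected. Take $\X=\Z_y\times_{BG}\pt$ and a surjection $\pi_2\to\mu_m$ with $m>1$. The map $\X\to B^2\mu_m\to B^2\Gm$ factors through $\X_\dR$. Here $\pi_1(\X^\sharp)=\Gm/\mu_m$, which has no nonzero representation of weight one.
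\end{proof}

\ssec{Conditions (c) and (d)}

\begin{lem}\label{lem:bdd}
Let $t:\F\to\A^1$ be smooth, with $\F$ quasi-compact and with special fiber $\F_0$. Let $p:\wt\F\to\F$ be a torsor under a finite product of groups $B^j\Gm$ with $j\geq0$. Assume that:
\begin{itemize}
\item $\wt\F$ is safe over $t\neq0$;
\item the functional $\E\mapsto(t^*\E)(\F_\dR)$ of crystals on $\A^1$ is good.
\end{itemize}
Then $H^*_\dR(\W\times_\F\wt\F)$ is bounded, for any connected gerbe $\W$ with a schematic map $g:\W\to\F_0$.
\end{lem}

\begin{proof}
\step{1} Put $\mathbf D=\Dmod(\F/\A^1)$. Taking $\E=\QCoh(\A^1)\otimes M$, we see that Lemma \ref{lem:dual} applies to $\mathbf D$. Consider the functor
$$h(N)=\Hom_{\Dmod(\wt\F/\A^1)}(\one,p^*N).$$
Write $p$ as the fiber product of a torus torsor $p'$ and a torsor $p''$ as in Lemma \ref{lem:tori}. The object $p'_*\one$ is locally a finite sum of shifts of $\one$, hence dualizable. So $h$ is corepresented by $K=(p'_*\one)^\vee\otimes p''_!\one$.

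The functor $h$ is a totalization of relative de Rham complexes on charts. Hence it commutes with filtered colimits that are uniformly bounded below. Moreover, $N\mapsto h(N[1/t])$ commutes with all colimits, by Corollary \ref{cor:cpt}.

\step{2} Write $K=\colim K_\alpha$ as in Lemma \ref{lem:dual}. By the second property of $h$, the map $K\to K[1/t]$ factors through $K_\alpha[1/t]$ for some $\alpha$, which we fix. By the first property, for each $n$ there is an $r_n$ such that $t^{r_n}:K\to\tau^{\geq-n}K$ factors through $\tau^{\geq-n}K_\alpha$. Therefore:
\begin{equation}\label{eq:tors}
\text{if $N\in\mathbf D^{\geq-n}$ and $a:K\to N$ vanishes on $K_\alpha$, then $t^{r_n}a=0$.}
\end{equation}

\step{3} Let $P\in\Dmod(\F_0)$ be a shift of $g_+\one$ that lies in degrees $[0,d]$, for some $d$. We have
$$\F_\dR\times_{\A^1_\dR}\Spec k[t]/t^m\simeq(\F_0)_\dR\times\Spec k[t]/t^m,$$
and likewise for $\wt\F$. So $P\boxtimes k[t]/t^m$ defines an object $P_m\in\mathbf D$ in degrees $[0,d]$. By base change, $h(P_m)\simeq C\otimes k[t]/t^m$, where $C$ is a shift of the de Rham complex of $\W\times_\F\wt\F$.

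Suppose that $H^n(C)\neq0$ for infinitely many $n>0$. For each such $n$, a nonzero class gives a map $a_n:K\to P_{r_n+1}[n]$ with $t^{r_n}a_n\neq0$. The targets lie in degrees $\leq d-n$, so their sum is also their product, by left completeness. The $a_n$ therefore assemble into a map to the sum. By Lemma \ref{lem:dual}, almost all of them vanish on $K_\alpha$. This contradicts \eqref{eq:tors}.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:main}]
Let $\Y$ be $\H$-affine. We have already proved (a) and (b). By Proposition \ref{prop:tame}, it remains to show that any framing in a quasi-compact open of $\Y$ is $i$-tame for all $i$. Let $x$ be a $k$-point outside $\X^\circ$, and let $\X'$ be a slice through it. Write $\wt\X'$, $\wt\W$, and so on, for base changes along $\wt\X\to\X$.

\step{1} By Lemma \ref{lem:inherit}, $\X'$ is $\H$-affine and $\E(\X'_\dR)$ is good. So Lemma \ref{lem:bdd} applies to $\wt\X'\to\X'$.

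Choose an atlas $U\to\wt\X'$, and let $u:U\to\X'$ be the composite. Put $\R=U\times_{\X'}U$ and $\R'=U\times_{\wt\X'}U$. Then $\R'\to\R$ is a torsor under $\prod_{i\geq2}B^{i-2}T_i$, and $\R'$ is safe over $t\neq0$. By \eqref{eq:chain}, the functional $(u_*\E)(\X')$ of crystals on $U$ is good. As $\C(\X')$ is good and conservative, $u_*$ is itself good. Now $\C(\R_\dR)\simeq(u_*u^*\C)(U_\dR)$ by base change. So Lemma \ref{lem:bdd} also applies to $\R'\to\R$.

\step{2} Let $G=\pi_1(\X,x)$ and $\W=\Z_x\times_{BG}\pt$. Then $\wt\W$ is a gerbe over $\pt$ whose $\pi_1$ is the torus $\on{coker}\chi_2$, so it is split. By Lemmas \ref{lem:bdd} and \ref{lem:tori}(2), its odd homotopy groups have rank zero. In particular, $\pi_1(\wt\W)$ is trivial.

A point of $U$ over the base point of $\wt\W$ gives a schematic map $\Omega\W\to\R_0$, and $\Omega\W\times_\R\R'\simeq\Omega\wt\W$. The latter is again a gerbe over $\pt$. It is split, as the fundamental group of a loop space is commutative and acts trivially on the higher homotopy groups. The same two lemmas show that the even homotopy groups of $\wt\W$ have rank zero. By the exact sequences \eqref{eq:les} for $\wt\W$, the map $\chi_i$ is surjective at $x$, with kernel of rank zero, for every $i\geq2$.

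\step{3} Suppose that $\Gm\subseteq G$, and put $\W'=\Z_x\times_{BG}B\Gm$. Then $\wt\W'$ is a split gerbe with $\pi_1=\Gm$. Its de Rham cohomology is unbounded by Lemma \ref{lem:tori}(2), which contradicts Lemma \ref{lem:bdd}. So $G$ has rank zero, and the framing is $1$-tame as well.
\end{proof}

\end{document}
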